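\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hred}{\mathcal H_{\rm red}}
\newcommand{\VV}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of ground state uniqueness\\ in Feshbach renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the uniqueness theorem of Hasler and Herbst for operator theoretic renormalization from the Pythagorean theorem, applied to a single renormalization step. The proof is self-contained and bounds the vacuum overlap from below.
\end{abstract}

\textbf{Mathematics Subject Classification (2020)}. 81T17 \\

\textbf{Keywords}. Smooth Feshbach map, renormalization group, multiplicity, vacuum overlap

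\section{Introduction}
\label{sec:intro}

The renormalization group of Bach, Fr\"ohlich, and Sigal \cite{BFS98} constructs ground states of matter coupled to a massless field by eliminating one energy scale after another. Its usual form today rests on the smooth Feshbach map of Bach, Chen, Fr\"ohlich, and Sigal \cite{BCFS03}, which was studied further by Griesemer and Hasler \cite{GH08}. Hasler and Herbst \cite[Theorem 2.1]{HH12} found that the iteration also controls the multiplicity. If the error terms of the successive steps are square summable, then the dimension of the kernel of the initial operator is at most that of the free one. This gives uniqueness in models for which neither positivity nor infrared regularity is available.

The only earlier proof of this theorem that we know is the one in \cite{HH12}. It quotes the injectivity part of the Feshbach isospectrality theorem and follows a hypothetical null vector orthogonal to the vacuum through the iteration. The norm of the $n$-th iterate is bounded by a sum over all lower energy shells. Each shell is estimated by the free energy of a later iterate, and monotonicity of the cutoff is used to compare the iterates and reach a contradiction.

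We replace this argument by one inequality, \eqref{eq:step}, which concerns a single step. The Feshbach map splits a null vector $\psi$ into a retained part $u$ and a discarded part $v$, with $\|\psi\|^2=\|u\|^2+\|v\|^2$. The eigenvalue equation gives $v=-Bu$, where $B$ is of the size of the interaction. Hence $\|\psi\|^2\le(1+\|B\|^2)\|u\|^2$, and the theorem follows by multiplying these inequalities. No shell decomposition, energy estimate for the iterates, or monotonicity is needed. Neither is the isospectrality theorem, since the inequality already contains the injectivity.

From \cite{HH12} we keep the idea of following a null vector through the iteration to show that its vacuum component cannot vanish. The relation $v=-Bu$ is standard Feshbach algebra (compare \cite[Lemma 2]{GH08}). It underlies the operator products with which eigenvectors are constructed in \cite{BFS98,BCFS03}. The view of the smooth Feshbach map as a Schur complement on a space of pairs $(u,v)$ appears in the work of Bach, Ballesteros, and Geisler \cite[Section 3.3]{BBG25}. What we add is that taking norms in this splitting proves the uniqueness theorem directly.

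Section~\ref{sec:abst} contains the theorem and its complete proof. Section~\ref{sec:app} gives the form used for models on Fock space. The Appendix, which the proof does not use, shows that square summability cannot be replaced by any slower monotone decay.

\section{The Abstract Result}
\label{sec:abst}

Let $T_0\ge0$ be a self-adjoint operator in a Hilbert space $\HH$, and put
$$
P:=1_{\{0\}}(T_0),\qquad m:=\dim\ker T_0,\qquad \Hred:=1_{[0,1]}(T_0)\HH .
$$
Let $\Gamma_s$, $s>0$, be unitaries on $\HH$ with $\Gamma_s\Gamma_t=\Gamma_{st}$ and $\Gamma_sT_0\Gamma_s^{-1}=sT_0$. Take Borel functions $\chi,\chib:\R\to[0,1]$ with $\chi^2+\chib^2=1$, such that $\chi=0$ on $[1,\infty)$ and $\chi=1$ on $[0,a]$ for some $a>0$. We write $\chi_t:=\chi(T_0/t)$ and $\chib_t:=\chib(T_0/t)$. The functional calculus gives
\begin{equation}\label{eq:scale}
\chi_t\Gamma_s=\Gamma_s\chi_{st}.
\end{equation}
Fix $\rho\in(0,1)$. Since $\Gamma_\rho$ maps $1_{[0,\rho]}(T_0)\HH$ onto $\Hred$, the operator $S:=\Gamma_\rho\chi_\rho$ leaves $\Hred$ invariant.

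For $n\ge1$ let $H_n=T_n+W_n$, where $T_n$ and $W_n$ are bounded operators on $\Hred$ and $T_n$ commutes with $T_0$, hence with $\chi_\rho$ and $\chib_\rho$. On the subspace $\VV:=\operatorname{Ran}\chib_\rho\cap\Hred$ we require
$$
\Hb_n:=(T_n+\chib_\rho W_n\chib_\rho)|_{\VV}
$$
to have a bounded inverse. We can then define bounded operators on $\Hred$ by
\begin{equation}\label{eq:BF}
B_n:=\Hb_n^{-1}\chib_\rho W_n\chi_\rho,\qquad
F_n:=T_n+\chi_\rho W_n\chi_\rho-\chi_\rho W_n\chib_\rho B_n .
\end{equation}
Thus $F_n$ is the smooth Feshbach transform of $H_n$. The sequence is assumed to obey the renormalization relation
\begin{equation}\label{eq:renorm}
H_{n+1}=\rho^{-1}\Gamma_\rho F_n\Gamma_\rho^{-1}\quad\text{on }\Hred .
\end{equation}

\begin{theorem}\label{thm:main}
In this setting, suppose that for some $\delta_0>0$, some $\{a_n\}\in\ell^2(\N)$, and all $n$,
\begin{itemize}
\item[(a)] $\|T_n\psi\|\ge\delta_0\|T_0\psi\|-a_n\|\psi\|$ for all $\psi\in\Hred$,
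\item[(b)] $\|W_n\|\le a_n$.
\end{itemize}
Then $K:=\prod_{n=1}^\infty(1+\|B_n\|^2)$ is finite, and
\begin{equation}\label{eq:overlap}
\|\psi\|^2\le K\|P\psi\|^2\qquad\text{for all }\psi\in\ker H_1 .
\end{equation}
In particular $P$ is injective on $\ker H_1$, so that $\dim\ker H_1\le m$.
\end{theorem}

\begin{proof}
Let $\psi\in\ker H_n$, and put $u=\chi_\rho\psi$ and $v=\chib_\rho\psi\in\VV$. Then $\psi=\chi_\rho u+\chib_\rho v$ and $\|\psi\|^2=\|u\|^2+\|v\|^2$. Applying $\chib_\rho$ and $\chi_\rho$ to $H_n\psi=0$ gives
$$
\Hb_nv+\chib_\rho W_n\chi_\rho u=0,\qquad
(T_n+\chi_\rho W_n\chi_\rho)u+\chi_\rho W_n\chib_\rho v=0 .
$$
The first equation says $v=-B_nu$, and the second then says $F_nu=0$. As $S\psi=\Gamma_\rho u$, we obtain
\begin{equation}\label{eq:step}
S\psi\in\ker H_{n+1},\qquad \|\psi\|^2\le(1+\|B_n\|^2)\,\|S\psi\|^2 .
\end{equation}

Put $\gamma=\delta_0a\rho$. Since $\chib=0$ on $[0,a]$, every $w\in\VV$ satisfies $\|T_0w\|\ge a\rho\|w\|$, and so $\|\Hb_nw\|\ge(\gamma-2a_n)\|w\|$ by (a) and (b). Hence
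\begin{equation}\label{eq:B}
\|B_n\|\le 2a_n/\gamma\qquad\text{whenever } a_n\le\gamma/4 .
\end{equation}
This covers all but finitely many $n$, so $K<\infty$.

Now let $\psi\in\ker H_1$. By \eqref{eq:scale} we have $S^N=\Gamma_{\rho^N}\chi_\rho\chi_{\rho^2}\cdots\chi_{\rho^N}$. Using \eqref{eq:step} for $n=1,\dots,N$ we therefore find
$$
\|\psi\|^2\le K\|S^N\psi\|^2\le K\|\chi_{\rho^N}\psi\|^2 .
$$
By the spectral theorem $\chi_{\rho^N}\psi\to P\psi$ as $N\to\infty$, which proves \eqref{eq:overlap}.
\end{proof}

Theorem 2.1 of \cite{HH12} is the conclusion $\dim\ker H_1\le m$ under the hypotheses above and several more. These are that $\chi$ is non-increasing, $\rho<a$, $T_n$ is invertible on $\VV$, $\HH$ is separable, $\sigma(T_0)=[0,\infty)$, and $m>0$. It is thus contained in Theorem~\ref{thm:main}.

\section{Applications}
\label{sec:app}

In field theoretic models $\HH$ is a bosonic Fock space with vacuum $\Omega$, the operator $T_0=H_f$ is the energy of the free massless field, and $\Gamma_s$ is the second quantized dilation. Then $P=|\Omega\rangle\langle\Omega|$ and $m=1$. The renormalization analysis yields a sequence satisfying \eqref{eq:renorm} in which $T_n=t_n(H_f)$, with $t_n\in C^1([0,1])$ and
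\begin{equation}\label{eq:rg}
\sup_{0\le r\le1}|t_n'(r)-1|\le\epsilon,\qquad |t_n(0)|\le c\,2^{-n},\qquad \|W_n\|\le c\,2^{-n}
\end{equation}
for constants $\epsilon<1$ and $c$.

\begin{theorem}\label{thm:fock}
Assume the setting of Section~\ref{sec:abst} with $T_0=H_f$, and assume \eqref{eq:rg}. Then $\dim\ker H_1\le1$, and no unit vector $\psi\in\ker H_1$ is orthogonal to $\Omega$. If moreover $c\le\gamma/2$, where $\gamma=(1-\epsilon)a\rho$, then any such vector satisfies
$$
|\langle\Omega,\psi\rangle|^2\ge\exp\Big(-\frac{4c^2}{3\gamma^2}\Big).
$$
\end{theorem}

\begin{proof}
We check (a) and (b) as in \cite{HH12}. Integration gives $|t_n(r)-t_n(0)-r|\le\epsilon r$, whence
$$
\|T_n\varphi\|\ge(1-\epsilon)\|H_f\varphi\|-c\,2^{-n}\|\varphi\|,\qquad\varphi\in\Hred .
$$
So Theorem~\ref{thm:main} applies with $\delta_0=1-\epsilon$ and $a_n=c\,2^{-n}$. If $c\le\gamma/2$, then \eqref{eq:B} applies to every $n\ge1$, and $\log K\le\sum_n\|B_n\|^2\le4c^2/(3\gamma^2)$.
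\end{proof}

Sequences obeying \eqref{eq:rg} are constructed in \cite{BCFS03} for initial data in a small polydisc. At small coupling they are constructed in \cite{HH11a} for the spin-boson model, and in \cite{HH11b} for non-relativistic QED with a non-degenerate atomic ground state. These constructions also give the existence of the ground state, and we do not repeat them. Theorems 3.1 and A.1 of \cite{HH12}, which include the model without the $A^2$ term, combine them with the abstract theorem. Those deductions remain unchanged when Theorem~\ref{thm:main} is used in its place.

\appendix

\section{Appendix}
\label{sec:appendix}

We show that the squares in \eqref{eq:step} give the exact threshold for monotone error bounds. The operators $H_n$ in the example are not self-adjoint, which both Theorem~\ref{thm:main} and \cite[Theorem 2.1]{HH12} allow.

Let $\HH=\C\oplus L^2(0,\infty)$ and $\Omega=1\oplus0$, and define
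$$
T_0(z\oplus f)=0\oplus xf(x),\qquad \Gamma_s(z\oplus f)=z\oplus s^{1/2}f(sx).
$$
Then $m=1$. Take $\chi=1_{(-\infty,1)}$, $\chib=1-\chi$, and $0<\rho<a<1$, so that $\VV=L^2(\rho,1)$.

\begin{theorem}\label{thm:sharp}
Let $\{a_n\}$ be positive and non-increasing, with $\sum_na_n^2=\infty$. Then there is a sequence $H_n=T_n+W_n$ as in Section~\ref{sec:abst} which satisfies \eqref{eq:renorm}, (a), and (b) with $\delta_0=1$, and for which $\dim\ker H_1\ge2$.
\end{theorem}

\begin{proof}
Choose $\kappa>0$ with $\kappa a_1<1$ and $\kappa^2\le1-\rho^2$. Set $s_n=\kappa a_n$ and $c_n=(1-s_n^2)^{1/2}$. For $k\ge0$ let $e_k$ be the normalized indicator function of $(\rho^{k+1},\rho^k)$, so that $\Gamma_\rho e_{k+1}=e_k$. Define
$$
\phi_n=s_ne_0+\sum_{k=1}^\infty c_n\cdots c_{n+k-1}\,s_{n+k}\,e_k .
$$
The sum of the squared coefficients telescopes to $1-\prod_{j\ge n}c_j^2$, which equals $1$ because $\sum_js_j^2=\infty$. Thus $\phi_n$ is a unit vector orthogonal to $\Omega$. On $\Hred$ put
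$$
T_n=T_0,\qquad W_n=-T_0|\phi_n\rangle\langle\phi_n| .
$$
Then $H_1$ annihilates both $\Omega$ and $\phi_1$. Condition (a) is clear, and (b) follows from
$$
\|W_n\|^2=\|T_0\phi_n\|^2\le\sum_{k=0}^\infty\rho^{2k}s_{n+k}^2\le\frac{s_n^2}{1-\rho^2}\le a_n^2 .
$$

It remains to compute the Feshbach transform. Let $u=\chi_\rho\phi_n$ and $v=\chib_\rho\phi_n$, so that $\Gamma_\rho u=c_n\phi_{n+1}$ and $v=s_ne_0$. Both $T_0$ and $\Hb_n=T_0(1-|v\rangle\langle v|)$ have bounded inverses on $\VV$, since $\|v\|<1$. From $\Hb_nv=c_n^2T_0v$ we get $B_n=-c_n^{-2}|v\rangle\langle u|$, and therefore
$$
F_n=T_0-(1+s_n^2c_n^{-2})\,T_0|u\rangle\langle u|=T_0\big(1-c_n^{-2}|u\rangle\langle u|\big).
$$
Hence $\rho^{-1}\Gamma_\rho F_n\Gamma_\rho^{-1}=T_0(1-|\phi_{n+1}\rangle\langle\phi_{n+1}|)=H_{n+1}$ on $\Hred$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBG25}
V.~Bach, M.~Ballesteros, and J.~Geisler.
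The spectral renormalization flow based on the smooth Feshbach--Schur map: the introduction of the semi-group property.
Preprint, 2025. arXiv:2508.07643.

\bibitem{BCFS03}
V.~Bach, T.~Chen, J.~Fr\"ohlich, and I.~M.~Sigal.
Smooth Feshbach map and operator-theoretic renormalization group methods.
{\em J. Funct. Anal.}, 203:44--92, 2003.

\bibitem{BFS98}
V.~Bach, J.~Fr\"ohlich, and I.~M.~Sigal.
Renormalization group analysis of spectral problems in quantum field theory.
{\em Adv. Math.}, 137:205--298, 1998.

\bibitem{GH08}
M.~Griesemer and D.~Hasler.
On the smooth Feshbach--Schur map.
{\em J. Funct. Anal.}, 254, 2008. arXiv:0704.3244.

\bibitem{HH11b}
D.~Hasler and I.~Herbst.
Convergent expansions in non-relativistic QED: analyticity of the ground state.
{\em J. Funct. Anal.}, 261, 2011. arXiv:1005.3522.

\bibitem{HH11a}
D.~Hasler and I.~Herbst.
Ground states in the spin boson model.
{\em Ann. Henri Poincar\'e}, 12, 2011. arXiv:1003.5923.

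\bibitem{HH12}
D.~Hasler and I.~Herbst.
Uniqueness of the ground state in the Feshbach renormalization analysis.
{\em Lett. Math. Phys.}, 100, 2012. arXiv:1104.3892.

\end{thebibliography}

\end{document}
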